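\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\adot}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbb A}

\begin{document}
\title{\sf Correct initial conditions make long-wave models
exponentially accurate without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph*{Keywords:} initial conditions, long-wave models, continuous
spectrum, shear dispersion, centre manifold.

\begin{abstract}
A reduced model forecasts well only when it starts from the right
state.  Roberts derived that state for centre manifold models, to first
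order in the distance from the manifold and assuming a spectral gap.
Long-wave models have no such gap.  Here both restrictions are removed
for small localised solutions of semilinear dissipative systems with
conservation laws on the line.  The idea is to match model and system
at a different time for each wavenumber.  The polynomial model of
order~$N$ then has forecast error $O(t^{-(N+1)/2})$.  This rate is
sharp, whereas the linear projection may leave an error of order $1/t$
for every~$N$.  Further, there is one autonomous model whose forecast
error decays exponentially, although the spectrum is continuous up to
zero and the solutions generally decay only like $t^{-1/2}$.  In both
cases a convergent iteration on the residuals gives the initial
condition, with no nonlinear adjoint.
\end{abstract}

\tableofcontents

\section{Introduction}

Dye released into a channel soon forgets how it was spread across the
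stream, and thereafter one concentration field describes it.  Reduced
models exploit such forgetting.  They represent the detailed state as
$u=v(s)$ and evolve only the amplitudes, $\dot s=g(s)$.  A forecast
also needs a rule that turns the detailed initial state $u_0$ into an
initial state $s_0$ for the model.

Roberts~\cite{R89,R99} provided such a rule for centre manifold models.
His iteration solves a projected adjoint equation for vectors $z_j(s)$,
after which $s_0$ is found from
\begin{equation}
 \adot{z_j(s_0)}{u_0-v(s_0)}=0 .
 \label{Elin}
\end{equation}
The rule has two limitations.  It is only linear in the distance from
the manifold, as he points out.  It also rests on the Relevance Theorem
\cite{Carr}, which says that some solution of the model tracks the
detailed solution exponentially, and that theorem needs a spectral gap.
Yet long-wave models, which are among his main motivations, have decay
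rates that fill an interval reaching down to zero.

A small example shows what is at stake.  On $x\in\mathbb R$ consider
\begin{equation}
 a_t=a_{xx}+(b^2)_x,\qquad b_t=-b .
 \label{Etoy}
\end{equation}
The manifold $b=0$ is invariant and the model is $s_t=s_{xx}$.  The
Jacobian on the manifold is constant and diagonal, so (\ref{Elin})
gives $s_0=a_0$.  But for wavenumbers $|k|\le1$,
\[
 \hat a(k,t)=e^{-k^2t}\hat a_0
  +\ii k\,\widehat{b_0^2}\;\frac{e^{-k^2t}-e^{-2t}}{2-k^2}.
\]
If $\int b_0^2\,dx\ne0$, the forecast from $a_0$ is therefore wrong by
an amount of order $1/t$, although the model itself is exact.  Adding
$\ii k\widehat{b_0^2}/(2-k^2)$ to $\hat s_0$ on these wavenumbers makes
the error exponentially small.  This repair is easy because the model
is linear.  A Burgers term $(a^2)_x$ couples all wavenumbers, and it is
then not clear that any repair exists.

Existing work addresses the two limitations separately.  Given a gap,
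normal forms and invariant foliations supply nonlinear projections
\cite{CR95,Szalai,Buza}.  For thin films there are formal initial
conditions, both linear and nonlinear in distance \cite{SR98,R04}.
Linear shear dispersion is treated by Mercer \& Roberts~\cite{MR94},
and rigorously to any algebraic order by Beck, Chaudhary \&
Wayne~\cite{BCW}.  For nonlinear equations on unbounded domains,
invariant manifolds in similarity variables give asymptotics to any
algebraic order \cite{Wayne,GW}.  For quasilinear relaxation systems on
the line, Bianchini, Hanouzet \& Natalini~\cite{BHN} bound the error of
the Chapman--Enskog model by $t^{-1/2-\mu}$ with $\mu<1/2$.
Roberts~\cite{R15} quantifies the local remainder of slowly varying
models.  On bounded domains, Kuehn \& Sulzbach~\cite{KS} insert an
artificial gap at the price of an $O(\varepsilon^2)$ modelling error.
I know of no previous exponential tracking theorem for a general class
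of nonlinear long-wave models with continuous spectrum.

Such a theorem is the main result here.  Section~\ref{Sset} states it
and introduces the device on which it rests: model and system are made
to agree, in each Fourier mode, at a time that depends on the decay
rate of that mode.  Section~\ref{Spoly} applies the device to the
polynomial models that computer algebra produces.  In \S\ref{Smod} we
construct a model with exponentially small residual, and in
\S\ref{Sexp} we find its initial conditions.

Several ingredients are borrowed.  The framework is the Lyapunov--Perron
method \cite{Zelik}, and the weighted Fourier norms are in the style of
\cite{BKL}.  Weights with a varying rate come from Carleman estimates
\cite{AN}, and finite backward windows from approximate inertial
manifolds \cite{DT}.  The change of variables in \S\ref{Sexp} combines
the Cole--Hopf transformation, used as a gauge as in \cite{Tao}, with a
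normal form as in \cite{Shatah}.

\section{Basis of the projection for a continuous spectrum}
\label{Sset}

\subsection{The dynamical systems}

Let $u(x,t)=\int e^{\ii kx}\hat u(k,t)\,dk$ take values in a Banach
space $Y$ of cross-sectional structures, and let it solve
\begin{equation}
 \hat u_t=L(k)\hat u+M(k)\widehat{f(u)},\qquad
 f(u)=\sum_{p\ge2}f_p(u,\dots,u),
 \label{Esys}
\end{equation}
in the mild sense.  The maps $f_p:Y^p\to Y$ are symmetric and
multilinear, with norms at most $C^p$.  Each $L(k)$ generates a strongly
continuous semigroup, each $M(k)$ is bounded, and all symbols are
strongly measurable in~$k$.  Suppose there are $\kappa,\gamma,\beta>0$
such that the following hold.
\begin{description}
\item[(A1) Slow modes.]  On the \emph{band} $|k|\le\kappa$, $L(k)$ has
eigenvalues $\lambda_1,\dots,\lambda_m$ of class $C^2$, with
$\lambda_j(0)=0$.  Its eigenvectors $e_j$ and adjoint eigenvectors $z_j$
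satisfy $\adot{z_i}{e_j}=\delta_{ij}$.  These vectors and $M$ are
Lipschitz on the band.  With $\alpha_j=-\operatorname{Re}\lambda_j$, for
$0<|k|\le\kappa$,
\[
 \alpha_j(k)\ge\gamma k^2,\qquad \alpha_j'(k)\ne0,\qquad
 \lambda_i(k)\ne\lambda_j(k)\quad(i\ne j).
\]
\item[(A2) Other modes.]  Let $Q=1-\sum_je_j\adot{z_j}{\cdot}$ on the
band and $Q=1$ off it.  Then $H(k,t)=e^{tL(k)}Q(k)$ satisfies
\[
 \|H\|\le Ce^{-\beta t},\qquad \|HM\|\le C(1+t^{-1/2})e^{-\beta t}.
\]
\item[(A3) Conservation.]  $\adot{z_j(0)}{M(0)\,\cdot}=0$ for each $j$.
\end{description}
No gap is assumed: the retained decay rates may run continuously from
zero into the discarded ones.

One example is nonlinear shear dispersion,
$u_t+(V(\eta)u+\varphi(\eta,u))_x=u_{xx}+\Delta_\eta u$, in an insulated
pipe with smooth, bounded, connected cross-section.  Here $Y$ consists
of the continuous functions of $\eta$, $m=1$, $M=-\ii k$, and $\varphi$
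is analytic and at least quadratic in~$u$.  The maximum principle gives
$\|e^{tL(k)}\|\le e^{-k^2t}$, and perturbing the simple zero eigenvalue
of $\Delta_\eta$ gives the rest for small~$\kappa$.  Other examples are
semilinear relaxation systems with distinct equilibrium speeds, under
the symmetry and Shizuta--Kawashima conditions of \cite[\S\S2--3]{BHN}.

We measure fields by $\|u\|=\int\|\hat u\|_Y\,dk$, which dominates the
supremum norm and is submultiplicative.  Call this space $\bA$.  Let $X$
be the corresponding space of $\mathbb C^m$-valued fields whose
transforms are supported in the band.  On the band define the multipliers
\[
 \cE s=\sum_je_js_j,\qquad (\cZ u)_j=\adot{z_j}{u},\qquad
 \cN=\cZ M,\qquad \Lambda=\operatorname{diag}\lambda_j,
\]
and set them to zero elsewhere.  Both $\cN$ and $\Lambda$ are $O(|k|)$.
Writing $\sigma=\cZ u$ and $y=Qu$, we have $u=\cE\sigma+y$ and
\begin{equation}
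 \dot\sigma=\Lambda\sigma+\cN f(u),\qquad
 y(t)=H(t)u_0+\int_0^tH(t-t')Mf(u(t'))\,dt' .
 \label{Esplit}
\end{equation}
The initial states are small and localised, in the sense that
\begin{equation}
 \|\hat u_0(k)\|_Y\le\delta/(1+k^2).
 \label{Edata}
\end{equation}
Throughout, $\tau=1+t$ and $\tau'=1+t'$.  Constants $C$ depend only on
the system, and in \S\ref{Spoly} also on the order~$N$.

\begin{theorem}[exponential relevance]\label{Texp}
Assume {\rm(A1)--(A3)}.  There are a Lipschitz map $h:X\to Q\bA$ with
$h(0)=0$, and constants $r_0,\delta_0>0$, which depend only on the
system and have the following property.  For every $u_0$ satisfying
{\rm(\ref{Edata})} with $\delta\le\delta_0$ there is an $s_0\in X$ such
that the solution of the autonomous model
\begin{equation}
 \dot s=\Lambda s+\cN f(v(s)),\qquad v(s)=\cE s+h(s),\qquad s(0)=s_0,
 \label{Emodel}
\end{equation}
exists for all $t\ge0$ and satisfies
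\[
 \|u(t)-v(s(t))\|\le C\sqrt\delta\,e^{-r_0t}.
\]
The state $s_0$ is the limit of an iteration that contracts with ratio
$C\delta$.
\end{theorem}

\subsection{Give each mode its own horizon}

Suppose we want the error of a forecast to decay like
$W(t)=\exp(-\int_0^tr)$, where the rate $r(t)\ge0$ is continuous and
nonincreasing.  While a mode decays more slowly than $W$, its error must
be cancelled in advance through the initial condition.  Once it decays
faster, it may be left alone.  So define the \emph{horizon}
$T_j(k)\in[0,\infty]$ and the operator $\Gamma$ by
\begin{equation}
\begin{gathered}
 T_j(k)=\inf\{t\ge0:\ r(t)\le\alpha_j(k)\},\\
 \widehat{(\Gamma q)}_j(k,t)
   =\int_{T_j(k)}^te^{\lambda_j(t-t')}\hat q_j(k,t')\,dt' .
\end{gathered}
 \label{EGam}
\end{equation}
Thus $w=\Gamma q$ solves $\dot w=\Lambda w+q$, and each mode of $w$
vanishes at its horizon.  For $t'$ between $T_j(k)$ and $t$, the
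difference $\alpha_j-r$ has the sign of $t-t'$ throughout the interval
joining $t'$ to~$t$.  Hence
\begin{equation}
 |e^{\lambda_j(t-t')}|\,\frac{W(t')}{W(t)}
 =\exp\Bigl(-\Bigl|\int_{t'}^t|\alpha_j-r|\Bigr|\Bigr).
 \label{Eker}
\end{equation}
Classically $r$ is a constant lying in a spectral gap, and the gap makes
this kernel decay.  Here the variation of $r$ does that job.

\subsection{Solutions decay diffusively}

Put $\zeta=\sqrt\tau\min(|k|,\kappa)$.  For $n\ge1$ and $0<c\le1$ define
\[
 \Theta_c(k,t)=\frac{e^{-c\zeta}}{(1+k^2)(1+\zeta)^2},\qquad
 |\phi|_{n,c}=\sup_{k,\,t\ge0}
 \frac{\|\hat\phi(k,t)\|}{\tau^{(1-n)/2}\Theta_c(k,t)} .
\]
Write $\phi\in\cO_n$ when $\hat\phi$ is continuous in $t$ and this norm
is finite for some~$c$.  Since $\int\Theta_0\,dk\le C\tau^{-1/2}$, such
a field has $\|\phi(t)\|\le C\tau^{-n/2}|\phi|_{n,c}$.  A multiplier
bounded by $C\min(|k|,\kappa)$ maps $\cO_n$ to $\cO_{n+1}$, on
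halving~$c$.

\begin{lemma}\label{Lbasic}
\begin{enumerate}
\item[\rm(i)] $|\phi\phi'|_{n+n',c}\le C|\phi|_{n,c}|\phi'|_{n',c}$.
\item[\rm(ii)] Let $\Gamma_\nu$ be the operator {\rm(\ref{EGam})} for
$r=\nu/\tau$, where $\nu\ge0$.  Then
$|\Gamma_\nu\cN\phi|_{2\nu+1,c}\le C|\phi|_{2\nu+2,c}$.
\item[\rm(iii)] Convolution in time with $H$ or $HM$ is bounded in each
norm $|\cdot|_{n,c}$.  If $\phi_0$ satisfies {\rm(\ref{Edata})}, then
$|H(t)\phi_0|_{n,c}\le C_n\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\zeta$ is subadditive in~$k$.  The function $\Theta_0$
is even, decreases with $|k|$, and obeys
$\Theta_0(k/2)\le16\Theta_0(k)$.  In a convolution one of the two
arguments has modulus at least $|k|/2$, so
$\Theta_c*\Theta_c\le32\,\Theta_c\int\Theta_0\le C\tau^{-1/2}\Theta_c$.

(ii) Here $W=\tau^{-\nu}$.  Let $\theta$ lie between $\tau'$ and $\tau$.
If $t'<t$ then $\alpha_j\ge\nu/\tau'$, and if $t'>t$ then
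$\alpha_j\le\nu/\tau'$.  In either case
\[
 |\alpha_j-\nu/\theta|\ge\alpha_j|1-\tau'/\theta|
 \ge\alpha_j\bigl|1-\sqrt{\tau'/\theta}\bigr| .
\]
Integrating in $\theta$ shows that (\ref{Eker}) is at most
$e^{-\gamma k^2\rho^2}$, where $\rho=\sqrt\tau-\sqrt{\tau'}$.  Also
\begin{equation}
 \Theta_c(k,t')\le e^{3\min(|k|,\kappa)|\rho|}\,\Theta_c(k,t).
 \label{Ecomp}
\end{equation}
As $\cN=O(|k|)$ and $\tau'^{-1/2}dt'=2|d\rho|$, the operator norm is at
most $C|k|\int e^{-\gamma k^2\rho^2+3|k\rho|}\,d\rho$.  This is
independent of~$k$.

(iii) For $t'\le t$ use (\ref{Ecomp}) with $\rho\le\sqrt{t-t'}$, and
$\tau/\tau'\le1+t-t'$.  The factor $e^{-\beta(t-t')}$ in (A2) absorbs
both losses.  The bound on $H(t)\phi_0$ is the case $t'=0$.
\end{proof}

The first equation of (\ref{Esplit}) reads
$\sigma=e^{\Lambda t}\cZ u_0+\Gamma_0\cN f(u)$, and its first term has
norm $|\cdot|_{1,1}$ at most $C\delta$ by (A1).  On a ball of radius
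$C\delta$ in that norm, part (i) gives
$|f(u)-f(u')|_{2,1}\le C\delta|u-u'|_{1,1}$.  By (ii) and (iii),
equations (\ref{Esplit}) are then a contraction for small $\delta$.  So
the solution is global, with $|u|_{1,1}\le C\delta$.  In particular,
\begin{equation}
 |\hat\sigma|\le C\delta,\qquad \|u\|\le C\delta\tau^{-1/2},\qquad
 \|\sigma_x\|+\|\sigma_t\|\le C\delta\tau^{-1}.
 \label{Edecay}
\end{equation}

\section{Initial conditions for polynomial models}
\label{Spoly}

\subsection{The model of order $N$}

Long-wave models are built by counting each amplitude and each gradient
as one order of smallness.  Accordingly, let the \emph{order} of a term
be the number of factors $s$ plus the number of multipliers $\Lambda$
and $\cN$ in it.  The multiplier $\cH=\int_0^\infty H\,dt$ is bounded,
as is $\cH M$, and $L\cH=-Q$.  Start from $v_1=\cE s$ and
$g_2=\Lambda s$.  For $n\ge2$ set
\begin{equation}
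\begin{gathered}
 F_n=\sum_{p\ge2}\ \sum_{n_1+\dots+n_p=n}f_p(v_{n_1},\dots,v_{n_p}),
 \qquad g_{n+1}=\cN F_n,\\
 v_n=\cH\Bigl(MF_n-\sum_{p=2}^{n-1}Dv_p[g_{n+1-p}]\Bigr),
\end{gathered}
 \label{Erec}
\end{equation}
where $D$ is the derivative with respect to~$s$.  This is the usual
slow manifold recursion, and each subscript is the order of its term.
With $v^{[N]}=\sum_{n\le N}v_n$ and $F^{[N]}=\sum_{2\le n\le N}F_n$, the
model of order $N$ is
\begin{equation}
 u\approx v^{[N]}(s),\qquad \dot s=\Lambda s+\cN F^{[N+1]}(s).
 \label{EmodN}
\end{equation}

\begin{lemma}\label{Lres}
For each $N\ge0$ and small $\delta$ there is a $c>0$ such that
\[
 |u-v^{[N]}(\sigma)|_{N+1,c}\le C\delta,\qquad
 |f(u)-F^{[N+1]}(\sigma)|_{N+2,c}\le C\delta^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{Lbasic}(i), a term of order $n$ evaluated at $\sigma$ lies
in $\cO_n$.  If one factor $\sigma$ is replaced by a field in
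$\cO_\ell$, the term lies in $\cO_{n+\ell-1}$.

The first bound implies the second.  Indeed, substitute
$u=v^{[N]}(\sigma)+\cO_{N+1}$ into~$f$.  The terms of order at most
$N+1$ make up $F^{[N+1]}$.  All others lie in $\cO_{N+2}$ and have at
least two factors of size $\delta$, and their series converges for
small~$\delta$.

The first bound holds for $N=0$.  Suppose it holds for $N-1$.  Then
$f(u)-F^{[N]}(\sigma)\in\cO_{N+1}$, and so
$\dot\sigma=\sum_{q=2}^{N+1}g_q(\sigma)+\cO_{N+2}$.  By (\ref{Erec}) and
$L\cH=-Q$, the error $e=u-v^{[N]}(\sigma)=Qe$ is a mild solution of
\[
 \dot e=Le+Q\Bigl(M\bigl(f(u)-F^{[N]}\bigr)
  +\sum_{p+q\le N+1}Dv_p[g_q]-\sum_{p=2}^NDv_p[\dot\sigma]\Bigr),
\]
where $p,q\ge2$.  In the two sums, all terms of order at most $N$
cancel.  Lemma~\ref{Lbasic}(iii) now gives $|e|_{N+1,c}\le C\delta$.
\end{proof}

\subsection{Iterate on the residuals}

Take $r=N/(2\tau)$, so that the horizons are
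$T_j(k)=\max\{N/(2\alpha_j(k))-1,\,0\}$.  The algorithm is as follows.
\begin{enumerate}\sf
\item Construct the model (\ref{EmodN}), and start from $s(t)=\cZ u(t)$.
\item Repeat:
 \begin{enumerate}
 \item compute the residual
   $\mathrm{Res}=\dot s-\Lambda s-\cN F^{[N+1]}(s)$;
 \item replace $s$ by $s-\Gamma_{N/2}\mathrm{Res}$.
 \end{enumerate}
\item Take $s_0$ to be the limit of $s(0)$.
\end{enumerate}
The only adjoint quantities needed are the vectors $z_j(k)$ of the
linear problem.

\begin{theorem}\label{Tpoly}
For each $N\ge1$ there is a $\delta_N>0$ such that, for data
{\rm(\ref{Edata})} with $\delta\le\delta_N$, the iteration converges with
ratio $C\delta$ to a solution of {\rm(\ref{EmodN})}.  This solution
satisfies
\[
 \|u(t)-v^{[N]}(s(t))\|\le C\delta\,(1+t)^{-(N+1)/2},
\]
and its initial condition is
\begin{equation}
 \hat s_j(k,0)=\adot{z_j}{\hat u_0}
 +\int_0^{T_j(k)}e^{-\lambda_jt}
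  \adot{z_j}{M[f(u)-F^{[N+1]}(s)]^{\wedge}}\,dt .
 \label{Eic}
\end{equation}
\end{theorem}

\begin{proof}
In terms of $w=s-\sigma$, one step of the iteration is
\[
 w\mapsto\Gamma_{N/2}\,\cN\bigl[F^{[N+1]}(\sigma+w)-f(u)\bigr].
\]
Work in the ball $|w|_{N+1,c}\le\delta$, with $c$ from Lemma~\ref{Lres}.
The function $F^{[N+1]}$ is a finite sum of terms, each at least
quadratic and built from products and bounded multipliers.  So
Lemma~\ref{Lbasic}(i) gives
\[
 |F^{[N+1]}(\sigma+w)-F^{[N+1]}(\sigma+w')|_{N+2,c}
 \le C\delta\,|w-w'|_{N+1,c}.
\]
By Lemmas~\ref{Lbasic}(ii) and~\ref{Lres}, the step has Lipschitz
constant $C\delta$ and sends $0$ to a point of norm at most $C\delta^2$.
It is therefore a contraction of the ball.  At the fixed point,
$s=\sigma+w$ solves (\ref{EmodN}), and evaluating at $t=0$ gives
(\ref{Eic}).  Finally,
$|v^{[N]}(s)-v^{[N]}(\sigma)|_{N+1,c}\le C|w|_{N+1,c}$, and
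Lemma~\ref{Lres} completes the estimate.
\end{proof}

Formula (\ref{Eic}) is fully nonlinear in the distance from the
manifold.  With every horizon infinite, and with the exact manifold in
place of its truncation, it is the Lyapunov--Perron equation for an
isochronic manifold.  Rule (\ref{Elin}) is the tangent approximation to
that manifold.  In example (\ref{Etoy}), formula (\ref{Eic}) gives the
correction found in the Introduction, multiplied by
$1-e^{-(2-k^2)T(k)}$.

The theorem also covers models written with derivatives and filtered to
the band.  Suppose the symbols are smooth near $k=0$, and replace each
by its Taylor polynomial of degree $N+2$.  Take $\kappa$ small enough
that the truncated eigenvalues still have real part at most
$-\gamma'k^2$ for some $\gamma'>0$.  Every field in (\ref{Erec}) has
bounded spectrum, so each symbol changes by at most
$C\min(|k|,\kappa)^{N+3}$ where it is used.  The residual of $\sigma$ is
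then still $|k|$ times a field in $\cO_{N+2}$, now of size $C\delta$.
The same proof applies in a ball of radius $C\delta$.

\subsection{No other initial condition improves the rate}

Since $\cZ v^{[N]}(s)=s$, any $s\in X$ satisfies
$\|\sigma-s\|\le C\|u-v^{[N]}(s)\|$.  As $v^{[N]}$ is Lipschitz on
bounded sets, any forecast with error at most one has
\[
 \|u-v^{[N]}(s)\|\ge C^{-1}\|u-v^{[N]}(\sigma)\|
 \ge C^{-1}\|v_{N+1}(\sigma)\|-C\tau^{-(N+2)/2}.
\]
The last step is Lemma~\ref{Lres} at order $N+1$.  Thus no initial
condition can beat the first term omitted from the manifold.

For example, take $a_t=a_{xx}+a_x$ and $b_t=-b+a^2$, with $\kappa=1$.
Recursion (\ref{Erec}) gives
$v_{N+1}(\sigma)=(0,(-\partial_t)^{N-1}\sigma^2)$.  If $\hat a_0$ is
continuous with $\hat a_0(0)\ne0$, the leading part of the transform of
this term is a nonzero multiple of
$t^{-1/2}k^{N-1}e^{\ii kt-k^2t/2}$.  Its norm is of exact order
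$t^{-(N+1)/2}$.  The rate in Theorem~\ref{Tpoly} is therefore sharp for
every~$N$.

\section{A model with exponentially small residual}
\label{Smod}

To go beyond algebraic accuracy we need a better manifold.  The
discarded modes $y$ are determined, up to a small error, by the recent
past of the solution.  We therefore estimate that past from the present
amplitudes.  Let $R_\eta$ be the radial retraction of $\bA$ onto the
ball of radius~$\eta$.  It has Lipschitz constant at most two.

\subsection{Reconstruct the recent past}

\begin{lemma}\label{Lwin}
For each $T\ge1$ there is a map $h_T:X\to Q\bA$ with $h_T(0)=0$ and
\begin{equation}
 \|h_T(s)-h_T(s')\|\le C\min\{T^{-1/2},\|s\|+\|s'\|\}\,\|s-s'\| .
 \label{EhT}
\end{equation}
For small $\delta$, every solution with data {\rm(\ref{Edata})} obeys
\begin{equation}
 \|y(t_0)-h_T(\sigma(t_0))\|\le C\delta e^{-\beta T/6}
 \quad\text{for all }t_0\ge2T .
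 \label{EhTerr}
\end{equation}
The constants, and the threshold for $\delta$, are independent of $T$.
\end{lemma}

\begin{proof}
Put $\eta=\eta_0T^{-1/2}$, with $\eta_0$ small, and $f^T=f\circ R_\eta$.
Then
\[
 \|f^T(U)-f^T(U')\|\le C\min\{\eta,\|U\|+\|U'\|\}\,\|U-U'\| .
\]
On the window $-T\le t\le0$ use the \emph{increasing} rate
$\varrho(t)=\frac\beta3(1+t/T)$ and the weight
$\Omega(t)=\exp\int_t^0\varrho$.  Note that $\Omega(-T)=e^{\beta T/6}$
and $\Omega(t)\le e^{\beta|t|/3}$.

Given $s\in X$, seek $U\in C([-T,0];\bA)$.  Write $U_j(k,t)$ and
$n_j(k,t)$ for the transforms of $(\cZ U)_j$ and $(\cN f^T(U))_j$, and
require
\begin{equation}
\begin{aligned}
 U_j&=e^{\lambda_jt}\hat s_j-\int_t^0e^{\lambda_j(t-t')}n_j\,dt'
   &&\text{if }\alpha_j(k)\le\varrho(t),\\
 U_j&=\int_{-T}^te^{\lambda_j(t-t')}n_j\,dt'
   &&\text{if }\alpha_j(k)>\varrho(t),\\
 QU&=\int_{-T}^tH(t-t')Mf^T(U)\,dt' .
\end{aligned}
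 \label{Ewin}
\end{equation}
A mode may jump when it passes from one formula to the other.  However,
at each time the set of such modes has measure zero by (A1), so the
right-hand sides are continuous in~$\bA$.

Use the norm $\sup_t\|U(t)\|/\Omega(t)$.  In both slow integrals,
$|\alpha_j-\varrho(\theta)|\ge|\varrho(t)-\varrho(\theta)|$ for $\theta$
between $t$ and~$t'$, with the sign that gives decay.  Hence
\[
 |e^{\lambda_j(t-t')}|\,\Omega(t')/\Omega(t)\le e^{-\beta(t-t')^2/(6T)} .
\]
This bound is the same for all modes, and its integral is $C\sqrt T$.
The weighted kernel in the third line has bounded integral by (A2).  So
(\ref{Ewin}) has Lipschitz constant $C\eta\sqrt T=C\eta_0$, and we fix
$\eta_0$ to make this at most $1/2$.  The term containing $s$ has
weighted norm at most $C\|s\|$.  Thus there is a unique solution $U_s$,
with $U_0=0$ and $\|U_s(t)-U_{s'}(t)\|\le C\Omega(t)\|s-s'\|$.

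Define $h_T(s)=QU_s(0)$.  In the third line of (\ref{Ewin}),
\[
 \|f^T(U_s)-f^T(U_{s'})\|
 \le C\min\{\eta,\|s\|+\|s'\|\}\,e^{2\beta|t'|/3}\|s-s'\| ,
\]
and integration against (A2) proves (\ref{EhT}).

Now let $t_0\ge2T$.  By (\ref{Edecay}), the shifted solution
$u(t_0+\cdot)$ has norm at most $C\delta T^{-1/2}\le\eta$ on the window,
so $f^T=f$ along it.  It therefore satisfies (\ref{Ewin}) with
$s=\sigma(t_0)$, except for extra terms
$e^{\lambda_j(t+T)}\hat\sigma_j(t_0-T)$ and $H(t+T)y(t_0-T)$ in the
second and third lines.  These modes decay faster than $\Omega$ on
$[-T,t]$, so the extra terms have weighted norm at most
$C\delta/\Omega(-T)$.  By the contraction property, the same bound holds
for $u(t_0+\cdot)-U_s$.  At $t=0$ this is (\ref{EhTerr}).
\end{proof}

\subsection{Join the windows into one model}

An autonomous model does not know the age of its solution, and so it
cannot choose~$T$.  Instead we use all the dyadic windows, and let each
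correct its predecessor only by as much as (\ref{EhTerr}) could justify:
\begin{equation}
 h=h_1+\sum_{T=1,2,4,\dots}R_{\epsilon_T}(h_{2T}-h_T),\qquad
 \epsilon_T=e^{-\beta T/6}.
 \label{Eh}
\end{equation}
This series defines the model (\ref{Emodel}).  Sum (\ref{EhT}) over
dyadic~$T$, using $\min\{T^{-1/2},b\}\le T^{-1/8}b^{3/4}$.  We find that
$h$ is Lipschitz, that $h(0)=0$, and that
\begin{equation}
 \|h(s)-h(s')\|\le C(\|s\|+\|s'\|)^{3/4}\|s-s'\| .
 \label{Ehlip}
\end{equation}

For $t\ge2$ choose the dyadic $T_*\in(t/4,t/2]$.  If $T<T_*$, then
(\ref{EhTerr}) gives
$\|(h_{2T}-h_T)(\sigma(t))\|\le2C\delta\epsilon_T\le\epsilon_T$.  These
retractions have no effect, and the corresponding terms telescope to
$h_{T_*}$.  The remaining terms have total norm at most
$C\epsilon_{T_*}$.  Hence $\|y-h(\sigma)\|\le Ce^{-\beta t/24}$, and
this is trivial for $t\le2$.  The same quantity is at most $C\delta$.
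The geometric mean of the two bounds is
\begin{equation}
 \|u(t)-v(\sigma(t))\|\le C\sqrt\delta\,e^{-\beta t/48}.
 \label{Eattr}
\end{equation}
So solutions approach the graph of $h$ exponentially quickly.  We do not
claim, and do not need, that the graph is invariant.

\section{Exponentially accurate initial conditions}
\label{Sexp}

Estimate (\ref{Eattr}) says that $\sigma$ nearly solves the model.  It
remains to find an exact solution nearby.

\subsection{One interaction is critical}

The field $s=\sigma+w$ solves (\ref{Emodel}) exactly when
\begin{equation}
 \dot w=\Lambda w+Bw+G(t,w),
 \label{Ew}
\end{equation}
where
\[
 Bw=2\cN f_2(\cE\sigma,\cE w),\qquad
 G=\cN\bigl[f(v(\sigma+w))-f(u)\bigr]-Bw .
\]
For $\|w\|,\|w'\|\le\delta/\tau$ we have
\begin{equation}
\begin{gathered}
 \|G(t,0)\|\le C\delta^{3/2}e^{-\beta t/48},\\
 \|G(t,w)-G(t,w')\|\le C\delta\tau^{-7/8}\|w-w'\| .
\end{gathered}
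 \label{EG}
\end{equation}
The first bound follows from (\ref{Eattr}).  For the second, put
$U=v(\sigma+w)$, $U'=v(\sigma+w')$ and $d=h(\sigma+w)-h(\sigma+w')$.  By
(\ref{Edecay}) and (\ref{Ehlip}),
\[
 \|U+U'-2\cE\sigma\|\le C\delta\tau^{-7/8},\qquad
 \|d\|\le C\tau^{-3/8}\|w-w'\| .
\]
The quadratic part of the difference is
$\cN[f_2(U+U'-2\cE\sigma,U-U')+2f_2(\cE\sigma,d)]$, which obeys
(\ref{EG}).  The higher terms have Lipschitz constant $C\delta^2/\tau$.

Fix $r_0=\min\{\beta/100,\gamma\kappa^2/12\}$ and take
\[
 r(t)=r_0(1+\tau^{-1/2}).
\]
Let $\Gamma$ and $W$ now refer to this rate.  Choose $k_0\in(0,\kappa/2)$
so that every $\alpha_j\le r_0/2$ for $|k|\le k_0$, and put
$\cA=\{k_0\le|k|\le\kappa/2\}$.  On the rest of the band,
$|\alpha_j-r|\ge r_0/2$.  For every mode, the integrand in (\ref{Eker})
is at least $|r-r(t')|$, whose integral is
\[
 r_0\frac{(\sqrt\tau-\sqrt{\tau'})^2}{\sqrt{\tau'}}
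 \ge r_0(\tau^{1/4}-\tau'^{1/4})^2 .
\]
So the kernel (\ref{Eker}) is at most
$\exp[-r_0(\tau^{1/4}-\tau'^{1/4})^2]$ for all modes, and at most
$e^{-r_0|t-t'|/2}$ off~$\cA$.  Since
$\tau'^{-3/4}dt'=4\,d(\tau'^{1/4})$, we obtain
\begin{equation}
 \sup_t\frac{\|\Gamma q\|}{W}
 \le C\sup_t\frac{\tau^{3/4}\|1_{\cA}q\|+\|q\|}{W} .
 \label{EGamexp}
\end{equation}

This estimate controls perturbations that decay like $\tau^{-3/4}$
on~$\cA$, and so it controls~$G$.  It does not control the Burgers-type
term $B$, whose norm is of size $\delta\tau^{-1/2}$.

\subsection{A gauge transformation removes it}

\begin{lemma}\label{Lgauge}
For small $\delta$ there is a $C^1$ family of invertible operators
$\Phi(t)$ on $X$ such that, with
$\cK=\dot\Phi+\Phi\Lambda-\Lambda\Phi+\Phi B$,
\[
 \|\Phi\|+\|\Phi^{-1}\|\le C\tau^{1/16},\quad
 \|\cK\|\le C\delta\tau^{-7/16},\quad
 \|1_{\cA}\cK\|\le C\delta\tau^{-15/16}.
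\]
\end{lemma}

\begin{proof}
\emph{An approximate antiderivative.}  The Cole--Hopf transformation
uses $\int^x\sigma$, which need not have finite norm.  Define instead
\[
 \hat S_l(\xi,t)=\frac{\hat\sigma_l(\xi,t)}{\ii\xi+1/\tau},
 \qquad\text{and put }\ \ell=1+\log\tau .
\]
By (\ref{Edecay}), $\|S\|\le C\delta\ell$,
$\|S_x\|\le C\delta\tau^{-1/2}$ and $\|S_{xx}\|\le C\delta/\tau$.
Moreover $\partial_xS_l=\sigma_l-S_l/\tau$, and by (\ref{Esplit})
\[
 \partial_t\hat S_l=\lambda_l(\xi)\hat S_l
 +\frac{[\cN f(u)]^\wedge_l}{\ii\xi+1/\tau}
 +\frac{\tau^{-2}\hat S_l}{\ii\xi+1/\tau}.
\]
The last two terms have norm at most $C\delta\ell/\tau$, since
$\cN=O(|\xi|)$.  Also $\lambda_l(\xi)=\lambda_l'(0)\xi+O(\xi^2)$.  So, up
to errors of norm $C\delta\ell/\tau$,
\begin{equation}
 \partial_xS_l\approx\sigma_l,\qquad
 \partial_tS_l\approx-\ii\lambda_l'(0)\sigma_l .
 \label{ES}
\end{equation}

\emph{The transformation.}  Write
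\[
 \widehat{(Bw)}_i(k)=\sum_{j,l}\int
 b_{ijl}(k,k')\,\hat\sigma_l(k-k')\,\hat w_j(k')\,dk' .
\]
Here $b_{ijl}(k,k')=2\adot{z_i(k)}{M(k)f_2(e_l(k-k'),e_j(k'))}$ when
$k$, $k'$ and $k-k'$ are in the band, and $b_{ijl}=0$ otherwise.  These
coefficients are bounded, and Lipschitz where all three wavenumbers are
in the band.  So for $|k|\le3\kappa/4$ and all $k',k''$,
\begin{equation}
 |b_{ijl}(k'',k')-b_{ijl}(k,k)|\le C(|k-k''|+|k''-k'|).
 \label{Eb}
\end{equation}

Let $\psi(k)$ be a Lipschitz cut-off that equals one on $\cA$ and is
supported in $k_0/2\le|k|\le3\kappa/4$.  Set
\[
 c_{il}(k)=\frac{\ii\,\psi(k)\,b_{iil}(k,k)}{\lambda_i'(k)-\lambda_l'(0)},
 \qquad
 d_{ijl}(k)=\frac{\psi(k)\,b_{ijl}(k,k)}{\lambda_i(k)-\lambda_j(k)}
 \quad(i\ne j).
\]
By (A1) neither denominator vanishes on the support of $\psi$.  For the
first, note that $\alpha_l'(0)=0$, so its real part is $-\alpha_i'(k)$.
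Thus $c$ and $d$ are bounded and Lipschitz.  For each $k$ in the band
define the functions of $(x,t)$
\[
 \Phi_{ii}=\phi_i=\exp\Bigl(\sum_lc_{il}(k)S_l\Bigr),\qquad
 \Phi_{ij}=\phi_i\sum_ld_{ijl}(k)\sigma_l\quad(i\ne j).
\]
Let $\widehat{(\Phi w)}_i(k)$ be the transform of $\sum_j\Phi_{ij}w_j$,
evaluated at that same~$k$.  This defines a $C^1$ family because
$\sigma$ and $S$ are $C^1$ in~$X$.

Put $c_*=\sup|c_{il}|$.  Uniformly in $k$, the transforms of
$\phi_i^{\pm1}$ are dominated by the measure
$\Psi=\sum_{n\ge0}(c_*\sum_l|\hat S_l|)^{*n}/n!$.  The bounds on $S$,
$S_x$ and $S_{xx}$ give
\begin{equation}
 \int\Psi\le C\tau^{C\delta},\quad
 \int|\xi|\Psi\le C\delta\tau^{C\delta-1/2},\quad
 \int\xi^2\Psi\le C\delta\tau^{C\delta-1}.
 \label{EPsi}
\end{equation}
Each operator below has a kernel dominated by a measure in $\xi=k-k'$
that does not depend on~$k$.  By Young's inequality, its norm on $X$ is
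at most the mass of that measure.  In particular
$\|\Phi\|\le C\tau^{C\delta}$.

\emph{The cancellation.}  At wavenumber $k$, component $i$ of $\cK w$ is
\begin{multline}
 \sum_j\Bigl\{[(\partial_t\Phi_{ij})w_j]^\wedge(k)
 +\int\hat\Phi_{ij}(k-k')\,[\lambda_j(k')-\lambda_i(k)]\,\hat w_j(k')\,dk'\\
 +[\Phi_{ij}(Bw)_j]^\wedge(k)\Bigr\}.
 \label{EK}
\end{multline}
Every term contains a factor $\sigma$ or $\partial_tS$, or else a factor
$\xi$ multiplying $\Psi$.  Hence $\|\cK\|\le C\delta\tau^{C\delta-1/2}$.

Now let $k\in\cA$, and discard operators of norm at most
$C\delta\ell\tau^{C\delta-1}$.  Abbreviate $b_{ijl}=b_{ijl}(k,k)$.
\begin{itemize}
\item For $j=i$, the first term of (\ref{EK}) becomes multiplication of
$w_i$ by $-\ii\phi_i\sum_lc_{il}\lambda_l'(0)\sigma_l$, by (\ref{ES}).
In the second term, $\lambda_i(k')-\lambda_i(k)=-\lambda_i'(k)\xi+O(\xi^2)$.
By (\ref{EPsi}) and (\ref{ES}), this term becomes multiplication by
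\[
 \ii\lambda_i'(k)\,\partial_x\phi_i
 \approx\ii\lambda_i'(k)\,\phi_i\sum_lc_{il}\sigma_l .
\]
By the choice of $c_{il}$, the two add to
$-\phi_i\sum_lb_{iil}\sigma_lw_i$.
\item For $j\ne i$, the fields $\partial_t\Phi_{ij}$ and
$\partial_x\Phi_{ij}$ are negligible by (\ref{Edecay}) and (\ref{EPsi}),
and so is $\Phi_{ij}B$.  Only the second term survives, as
$[\lambda_j(k)-\lambda_i(k)]\Phi_{ij}w_j=-\phi_i\sum_lb_{ijl}\sigma_lw_j$.
\item The remaining term is $\phi_i(Bw)_i$.  By (\ref{Eb}), freezing its
coefficients costs a factor $|\xi|$ on either $\Psi$ or $\hat\sigma$,
which is negligible.  It becomes
$\phi_i\sum_{j,l}b_{ijl}\sigma_lw_j$.
\end{itemize}
These contributions sum to zero.  Therefore
$\|1_{\cA}\cK\|\le C\delta\ell\tau^{C\delta-1}$.

\emph{The inverse.}  Let $D_\pm$ be the diagonal operators defined as
$\Phi$ was, but with entries $\phi_i^{\pm1}$.  Then
$\|\Phi-D_+\|\le C\delta\tau^{C\delta-1/2}$.  Showing the dependence of
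$\phi_i$ on the wavenumber explicitly, component $i$ of $D_-D_+w$ at $k$
is
\[
 \int_{|k''|\le\kappa}\widehat{\phi_i^{-1}}(k-k'';k)\,
 [\phi_i(\cdot\,;k'')w_i]^\wedge(k'')\,dk'' .
\]
If we replace $\phi_i(\cdot\,;k'')$ by $\phi_i(\cdot\,;k)$ and extend the
integral to all $k''$, we get exactly $\hat w_i(k)$.  Since $c$ is
Lipschitz, the replacement changes $\hat\phi_i$ by at most
$C|k-k''|\,(\sum_l|\hat S_l|)*\Psi$.  The extension has no effect when
$\psi(k)=0$, because then $\phi_i(\cdot\,;k)=1$.  Otherwise it involves
only $|k-k''|\ge\kappa/4$.  So (\ref{EPsi}) gives
$\|D_-D_+-1\|\le C\delta\ell\tau^{C\delta-1/2}$, and likewise for
$D_+D_-$.

For small $\delta$, both $D_-\Phi$ and $\Phi D_-$ therefore lie within
$1/2$ of the identity.  Hence $\Phi$ is invertible, with
$\|\Phi^{-1}\|\le2\|D_-\|\le C\tau^{C\delta}$.  Finally, take $\delta$
small enough that $\ell\tau^{C\delta}\le C\tau^{1/16}$ in all these
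bounds.
\end{proof}

\subsection{The iteration converges}

\begin{proof}[Proof of Theorem~\ref{Texp}]
With $q=\Phi w$, equation (\ref{Ew}) is equivalent to
$\dot q=\Lambda q+\cK w+\Phi G(t,w)$.  So we seek a fixed point of
\begin{equation}
 q\mapsto\Gamma\bigl[\cK\Phi^{-1}q+\Phi\,G(t,\Phi^{-1}q)\bigr]
 \label{Efix}
\end{equation}
among continuous $q:[0,\infty)\to X$ with
$\sup_t\|q\|/W\le\delta^{5/4}$.

Since $W=\exp[-r_0t-2r_0(\sqrt\tau-1)]$, every such $q$ has
$\|\Phi^{-1}q\|\le C\delta^{5/4}e^{-r_0t}\le\delta/\tau$ for small
$\delta$.  Thus (\ref{EG}) applies.  By Lemma~\ref{Lgauge},
\[
 \|\cK\Phi^{-1}\|\le C\delta\tau^{-3/8},\qquad
 \|1_{\cA}\cK\Phi^{-1}\|\le C\delta\tau^{-7/8}.
\]
The second term in the bracket of (\ref{Efix}) has Lipschitz constant
$C\delta\tau^{-7/8+1/8}=C\delta\tau^{-3/4}$.  By (\ref{EGamexp}), the map
(\ref{Efix}) therefore has Lipschitz constant $C\delta$.  Because
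$r\le2r_0<\beta/48$, it sends $0$ to a point of norm at most
$C\delta^{3/2}$.  Hence it is a contraction of the ball.

At the fixed point, $w=\Phi^{-1}q$ solves (\ref{Ew}) and
$\|w(t)\|\le C\delta^{3/2}e^{-r_0t}$.  So $s=\sigma+w$ is the solution of
the model (\ref{Emodel}) with
\[
 s_0=\cZ u_0+\Phi(0)^{-1}q(0).
\]
As $v$ is Lipschitz, (\ref{Eattr}) gives
\[
 \|u-v(s)\|\le\|u-v(\sigma)\|+C\|w\|\le C\sqrt\delta\,e^{-r_0t}.
 \qedhere
\]
\end{proof}

In terms of residuals, the algorithm is that of \S\ref{Spoly} with one
change.  For $\mathrm{Res}=\dot s-\Lambda s-\cN f(v(s))$, the update
(\ref{Efix}) replaces $s$ by $s-\Phi^{-1}\Gamma\Phi\,\mathrm{Res}$.

\section{Concluding remarks}

The main promise of centre manifold modelling is that the right initial
condition makes a forecast exponentially accurate.  Theorem~\ref{Texp}
keeps this promise for long-wave models with continuous spectrum.  Decay
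faster than exponential is not available in general, as the component
$b$ in (\ref{Etoy}) shows.  No attempt was made to optimise~$r_0$.

The two models complement each other.  The function $h$ is nonlocal and
is only shown to be Lipschitz.  However, by Lemma~\ref{Lres} and
(\ref{Eattr}), the series (\ref{Erec}) is its asymptotic expansion along
small solutions.  Theorem~\ref{Tpoly} says exactly how much of its
accuracy each truncation retains.

The results have limits.  Like the classical Lyapunov--Perron formula,
the iterations involve the detailed solution, so they characterise $s_0$
through a convergent process and not through a finite formula.  The data
must be small and localised, and the system semilinear with diffusive
slow modes.  Free-surface films are therefore not covered, and neither
is persistent forcing.  Extending the horizons (\ref{EGam}) to those
problems remains open.

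\end{document}
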